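\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exmp}{Example}[section]
\numberwithin{equation}{section}

\newcommand\mo{\mathcal O}
\newcommand\lra{\longrightarrow}
\newcommand\Oo{\overline{\Omega}}
\newcommand\CC{\mathbb C}
\newcommand\QQ{\mathbb Q}
\newcommand\PP{\mathbb P}
\newcommand\HH{\mathbb H}
\newcommand\II{\mathfrak I}
\newcommand\JJ{\mathfrak J}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\cQ{\mathcal Q}
\newcommand\cS{\mathcal S}
\newcommand\tY{\tilde Y}
\newcommand\tX{\tilde X}
\newcommand\sing{\operatorname{sing}}
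\newcommand\reg{\operatorname{reg}}
\newcommand\coker{\operatorname{coker}}
\newcommand\IC{\mathrm{IC}}
\newcommand\IH{\mathrm{IH}}
\newcommand\Ih{\mathrm{Ih}}

\begin{document}
\title{Defect formulae in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express all Hodge numbers of a resolution of a complex projective
variety, of any dimension and with any singularities, through defects.
No vanishing condition is required. For hypersurfaces in complete
varieties we obtain defect formulae in every dimension and every
characteristic.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to compute the Hodge numbers of resolutions of hypersurfaces
by means of defects, with no restriction on the dimension, the
singularities or the resolution. Let $Y\subset\PP^{n+1}$ be a reduced
complex hypersurface of degree $d$, and let $\pi:\tY\to Y$ be any
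resolution. Let $\JJ_0,\JJ_1,\dots$ be the higher adjoint ideals of $Y$,
i.e.\ the weighted Hodge ideals $I_k^{W_1}(Y)$ of Olano \cite{Ol}. The
first of them is the classical adjoint ideal. For $i\ge1$ put
$$
\delta^i_k:=h^i\bigl(\JJ_k((k+1)d-n-2)\bigr),\qquad
\Delta^i_k:=\sum_{r=0}^{k}\bigl(\delta^{i+2r}_{k-r}-\delta^{i+2r}_{k-r-1}\bigr),
$$
both being zero for $k<0$. If $Y'$ is a smooth hypersurface of degree
$d$, then for $0\le k\le n$ and $i\ge1$ we have (see Cor.~\ref{hyp})
\begin{equation}\label{eq-intro}
\begin{aligned}
h^{n-k,k+i}(\tY)&=h^{n-k,k+i}(Y')+\mu^{n-k,k+i}+\Delta^i_k,\\
h^{n-k,k}(\tY)&=h^{n-k,k}(Y')+\mu^{n-k,k}-\lambda_k
 -\sum_{i\ge1}(-1)^i\bigl(\Delta^i_k+\Delta^i_{k-i}\bigr).
\end{aligned}
\end{equation}
By Serre duality this is the whole Hodge diamond. The numbers
$\mu^{p,q}$ depend only on the restriction of $\pi$ to the exceptional
set, and $\lambda_k$ is a combination of values of the Hilbert
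polynomials of the schemes $V(\JJ_j)$, which are supported on
$\sing(Y)$. The position of the singularities enters through the
defects $\delta^i_k$.

The formulae \eqref{eq-intro} are a special case of our main result
(Thm~\ref{main}), which holds for {\sl every} complex projective variety
$Y$. It thus applies to a hypersurface in an arbitrary projective
variety $X$, with no vanishing condition and no condition on
$Y\cap\sing(X)$. In that generality the defects are computed from a
projective embedding of $Y$. We also prove formulae whose defects are
computed on $X$ itself, with the linear systems $|K_X+(k+1)Y|$
(Thms~\ref{isolated} and~\ref{bott}). They do need vanishing conditions,
but they hold for non-projective $X$ and in any characteristic.

The subject goes back to Clemens \cite{Cl}, who showed that
$h^{1,1}=1+\mu+\delta$ for the blow-up of a double solid in its $\mu$
nodes. Here $\delta$ counts the dependent conditions which the nodes
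impose on a certain linear system. Cynk \cite{Cy1} treated nodal ample
hypersurfaces in smooth fourfolds, and Rams \cite{Ra} allowed A-D-E
singularities. Our starting point is the theorem of Cynk and Rams
\cite[Thm~3.2]{CR}. It gives $h^{1,1}$ and $h^{1,2}$ of the big
resolution of a hypersurface $Y$ with A-D-E singularities in a normal
complete complex fourfold $X$, provided that
$Y\cap\sing(X)=\emptyset$,
\begin{equation}\label{eq-CR}
h^1(K_X(Y))=h^2(\Oo^3_X)=h^1(\Oo^3_X(Y))=0
\end{equation}
and $h^2(\mo_X(-Y))=h^3(\mo_X(-Y))=0$. We recover it from
Thm~\ref{isolated} in Ex.~\ref{ex-CR}. Later Cynk dealt with nodal
complete intersection threefolds \cite{Cy2} and with ordinary triple
points in $\PP^4$ \cite{Cy3}.

In higher dimension, Dimca \cite{Di} related defects to the Betti
numbers of hypersurfaces with isolated singularities in weighted
projective spaces. His conditions are explicit at weighted homogeneous
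points, and Hulek and Kloosterman \cite{HK} extended the method to some
non-isolated singularities. Jung and Saito \cite{JS} study
$b_{n+1}(Y)-b_{n-1}(Y)$ for $Y\subset\PP^{n+1}$ with isolated
singularities. In the weighted homogeneous case they compute it by the
pole order spectral sequence. For arbitrary singularities, the Hodge
pieces of $H^*(\PP^{n+1}\setminus Y)$ are the cohomology of complexes of
global sections built from Hodge ideals (see \cite{DS}, \cite{MP} and
\cite[\S2.1]{KT}). In contrast, \eqref{eq-intro} involves only the
cohomology of individual ideals, and no ranks of differentials.

In Sect.~\ref{sect-complete} we work on a complete ambient variety. We
use the higher-order version of the residue sequences of \cite{CR}, and
Grothendieck duality takes the place of the study of individual
blow-ups. Sect.~\ref{sect-main} contains the main theorem. Its proof
combines Saito's theory of Hodge modules with the Euler sequence.

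\vspace{1ex}\noindent
{\em Notations and conventions:} $Y$ is reduced, of pure dimension
$n\ge1$, and possibly reducible. A resolution $\pi:\tY\to Y$ is a proper
birational morphism with $\tY$ smooth. We fix a nowhere dense closed set
$\Sigma\subset Y$ outside which $\pi$ is an isomorphism, and put
$h^{p,q}(\tY):=h^q(\Omega^p_{\tY})$. For a normal variety $X$, the sheaf
$\Oo^p_X$ is the direct image of $\Omega^p_{\reg(X)}$, and
$K_X:=\Oo_X^{\dim X}$.

\section{Complete ambient variety $X$}\label{sect-complete}

In this section the base field is algebraically closed, of any
characteristic. Let $X$ be a normal complete variety of dimension $n+1$,
and let $Y\subset X$ be a hypersurface disjoint from $\sing(X)$. We fix
$0\le k<n$ and put $p:=n-k$.

The forms $df/f$, where $f$ runs through local equations of $Y$, define
a section $\theta$ of $\Omega^1_X(Y)|_Y$. The wedge product with
$\theta$ gives the complex
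$$
\cP_k:=\bigl[\Omega^{p+1}_X(Y)|_Y\lra\Omega^{p+2}_X(2Y)|_Y\lra\cdots\lra
K_X((k+1)Y)|_Y\bigr],
$$
with terms $\cP^j_k$ in degrees $j=0,\dots,k$. We put
$\eta^{p,q}:=\dim\HH^q(\cP_k)$. These numbers play the role of the Hodge
numbers of a smooth member of $|Y|$.

\begin{lem}\label{trace}
There is a morphism $\tau_k:R\pi_*\Omega^p_{\tY}\to\cP_k$ in the derived
category of $Y$ which restricts on $Y\setminus\Sigma$ to the
quasi-isomorphism $\alpha\mapsto\theta\wedge\alpha$.
\end{lem}
\begin{proof}
Consider the complex of locally free $\mo_Y$-modules
$$
\mathcal L_k:=\bigl[\mo_X(-kY)|_Y\lra\Omega^1_X((1-k)Y)|_Y\lra\cdots\lra
\Omega^k_X|_Y\bigr]
$$
in degrees $-k,\dots,0$, with differential $\theta\wedge$. We have
$\cH^0(\mathcal L_k)=\Omega^k_Y$, so the pull-back of forms gives a
morphism $\mathcal L_k\to R\pi_*\Omega^k_{\tY}$. It is a
quasi-isomorphism on $Y\setminus\Sigma$, because $\theta$ has no zeros
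there. Apply $R\mathcal Hom(-,\omega_Y)$, where $\omega_Y=K_X(Y)|_Y$ is
the dualizing sheaf. The dual of $\mathcal L_k$ is $\cP_k$. By
Grothendieck duality, the dual of $R\pi_*\Omega^k_{\tY}$ is
$R\pi_*\Omega^p_{\tY}$. On $Y\setminus\Sigma$ the isomorphism
$\Omega^n_Y\to K_X(Y)|_Y$ is $\theta\wedge$, so the dual morphism has the
stated form after a choice of sign.
\end{proof}

Let $\cC_k$ be the cone of $\tau_k$. Its cohomology sheaves are coherent
and supported on $\Sigma$. Denoting by
$\beta^q:\HH^q(\cP_k)\to\HH^q(\cC_k)$ the natural map, we have
\begin{gather}
h^{p,q}(\tY)=\dim\ker\beta^q+\dim\coker\beta^{q-1},\label{eq-les}\\
\sum_q(-1)^qh^{p,q}(\tY)=\sum_j(-1)^j\chi(\cP^j_k)-\chi(\cC_k).\label{eq-chi}
\end{gather}
If $\Sigma$ is finite, then $\chi(\cC_k)$ is a sum of local
contributions. By Serre duality and \eqref{eq-chi}, {\sl all Hodge
numbers of $\tY$ are known once we know those with $p+q>n$}, i.e.\ with
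$q>k$.

\begin{defn}\label{def-ideal}
Assume that $\Sigma$ is finite. For $q>k$ let $\nu^{p,q}$ be the length
of $R^q\pi_*\Omega^p_{\tY}$. Since $\cH^k(\cP_k)$ is a quotient of
$K_X((k+1)Y)$, there is a unique ideal $\II_k\subset\mo_X$ such that
$$
\cQ_k:=\coker\bigl(R^k\pi_*\Omega^p_{\tY}\to\cH^k(\cP_k)\bigr)
=K_X((k+1)Y)\otimes\mo_X/\II_k .
$$
Its colength $\ell_k$ is finite. The {\sl $k$-th defect} of $Y$ in $X$ is
$$
\delta_k:=h^0\bigl(K_X((k+1)Y)\otimes\II_k\bigr)
-\bigl(h^0(K_X((k+1)Y))-\ell_k\bigr).
$$
\end{defn}

\noindent
Remarks: 1. The defect $\delta_k$ is the dimension of the cokernel of the
evaluation map $H^0(K_X((k+1)Y))\to H^0(\cQ_k)$.\\
2. The ideal $\II_k$ is given by an adjoint condition. Let $V\subset Y$
be a small affine neighbourhood of $y\in\Sigma$, let
$V^\circ:=V\setminus\{y\}$, and let $dx$ be a local generator of $K_X$.
The terms of $\cP_k$ have depth $n>k$ at $y$, so $\HH^k_{\{y\}}(\cP_k)=0$.
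Hence the restriction
$$
\operatorname{res}:\HH^k(V,\cP_k)\lra\HH^k(V^\circ,\cP_k)=H^k(V^\circ,\Omega^p)
$$
is injective, and therefore
\begin{equation}\label{eq-adj}
g\in\II_k\iff\operatorname{res}\bigl(g\,dx/f^{k+1}\bigr)
\mbox{ extends to a class in }H^k(\pi^{-1}V,\Omega^p).
\end{equation}
Over $\CC$ the same holds for Stein neighbourhoods.

At weighted homogeneous points the condition is a bound on the weighted
degree, as in \cite{Di}.

\begin{lem}\label{wh}
Let the base field be $\CC$. Suppose that, in analytic coordinates
$x_0,\dots,x_n$ at an isolated singular point, $Y$ is given by a weighted
homogeneous polynomial $f$ of degree $1$ with weights $w_j>0$. Then at
this point
$$
\II_k=(\partial_0f,\dots,\partial_nf)+
\bigl(x^a:\ \textstyle\sum_j(a_j+1)w_j>k+1\bigr).
$$
\end{lem}
\begin{proof}
Let $V'\to V$ be a modification which is an isomorphism over $V^\circ$,
such that $V'$ has quotient singularities. Let $\rho:V''\to V'$ be a
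resolution which is also an isomorphism over $V^\circ$. The sheaves
$\Oo^j_{V'}$ are Cohen-Macaulay and equal to $\rho_*\Omega^j_{V''}$ (see
\cite[\S1]{St}). The pull-back of $p$-forms and the dual of the pull-back
of $k$-forms give morphisms
$\Oo^p_{V'}\to R\rho_*\Omega^p_{V''}\to\Oo^p_{V'}$, both equal to the
identity over $V^\circ$. Hence the image of $H^k(V',\Oo^p_{V'})$ in
$H^k(V^\circ,\Omega^p)$ does not depend on $V'$. By \eqref{eq-adj} the
ideal $\II_k$ depends only on the analytic germ. So we may take
$V=\{f=0\}\subset\CC^{n+1}$, and for $V'$ its weighted blow-up.

Both $V'$ and $V^\circ$ are affine over $D:=V^\circ/\CC^*$. Locally over
$D$ they are the quotients of $S\times\CC$ and $S\times\CC^*$ by a finite
cyclic group, where $S$ is smooth. Let $t$ be the coordinate on the
second factor. A form $t^l(\alpha+\gamma\wedge dt/t)\neq0$, with
$\alpha,\gamma$ forms on $S$, is regular along $t=0$ iff $l>0$, or $l=0$
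and $\gamma=0$. Thus the graded map
$H^k(V',\Oo^p_{V'})\to H^k(V^\circ,\Omega^p)$ is bijective in positive
degrees and zero in negative ones. In degree $0$ it is induced by the
first arrow of
$$
0\lra\Oo^p_D\lra(\Omega^p_{V^\circ})_0\lra\Oo^{p-1}_D\lra0 .
$$
The connecting map $H^{k-1}(\Oo^{p-1}_D)\to H^k(\Oo^p_D)$ is a non-zero
multiple of the product with an ample class. As $p+k=\dim D+1$, it is
onto by the hard Lefschetz theorem for V-manifolds \cite[\S1]{St}. So the
classes that extend to $V'$ are exactly the sums of classes of positive
degree.

The map $\operatorname{res}$ is graded, and $x^adx/f^{k+1}$ has degree
$\sum(a_j+1)w_j-k-1$. For $k\ge1$ the source of $\operatorname{res}$ is
$\CC[x]/(\partial_0f,\dots,\partial_nf)$, and the claim follows. For
$k=0$ the source is $\CC[x]/(f)$, and both $f$ and its partial
derivatives lie in the monomial ideal of the statement.
\end{proof}

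For isolated singularities of any type we obtain the following.

\begin{thm}\label{isolated}
Let $X$ be a normal complete variety of dimension $n+1$, let $Y\subset X$
be a hypersurface disjoint from $\sing(X)$, and let $\pi:\tY\to Y$ be a
resolution with $\Sigma$ finite. Let $0\le k<n$ and $p=n-k$. Then
\begin{gather*}
h^{p,q}(\tY)=\eta^{p,q}+\nu^{p,q}\quad\mbox{for }q\ge k+2,\\
0\le h^{p,k+1}(\tY)-\eta^{p,k+1}-\nu^{p,k+1}\le\delta_k .
\end{gather*}
If moreover
\begin{equation}\label{eq-V}
h^1(K_X(kY))=0\quad\mbox{and}\quad h^{k-j}(\cP^j_k)=0\mbox{ for }0\le j<k,
\end{equation}
then
$$
h^{p,k+1}(\tY)=\eta^{p,k+1}+\nu^{p,k+1}+\delta_k .
$$
\end{thm}
\begin{proof}
Since $\Sigma$ is finite, we have $\HH^q(\cC_k)=H^0(\cH^q(\cC_k))$. Hence
$\beta^q$ factors through $H^0(\cH^q(\cP_k))$. In particular $\beta^q=0$
for $q>k$. The sequence of cohomology sheaves of the cone gives
$\cH^{q-1}(\cC_k)\cong R^q\pi_*\Omega^p_{\tY}$ for $q\ge k+2$, and
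$$
0\lra\cQ_k\lra\cH^k(\cC_k)\lra R^{k+1}\pi_*\Omega^p_{\tY}\lra0 .
$$
The image of $\beta^k$ lies in $H^0(\cQ_k)$. So \eqref{eq-les} yields the
first formula, as well as
$$
h^{p,k+1}(\tY)=\eta^{p,k+1}+\nu^{p,k+1}+
\dim\coker\bigl(\HH^k(\cP_k)\to H^0(\cQ_k)\bigr).
$$
The evaluation map that defines $\delta_k$ is the composition
$$
H^0(K_X((k+1)Y))\lra H^0(\cP^k_k)\lra\HH^k(\cP_k)\lra H^0(\cQ_k),
$$
which proves the inequalities. The first vanishing in \eqref{eq-V} makes
the first arrow onto. The remaining ones make the second arrow onto, by
the spectral sequence $H^b(\cP^a_k)\Rightarrow\HH^{a+b}(\cP_k)$. Then the
two cokernels coincide.
\end{proof}

Under the full Bott vanishing the numbers $\eta^{p,q}$ can be read off
from $X$, and $\Sigma$ may have any dimension. The conditions imposed by
the singularities then take values in $\HH^k(\cC_k)$.

\begin{thm}\label{bott}
Let $X,Y,k,p$ be as in Thm~\ref{isolated}, but let $\pi$ and $\Sigma$ be
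arbitrary. Assume that
\begin{equation}\label{eq-B}
h^i(\Oo^j_X(mY))=0\quad\mbox{for all }i,j,m>0 .
\end{equation}
a) We have $\eta^{p,q}=h^{q+1}(\Oo^{p+1}_X)$ for $q>k$, and \eqref{eq-V}
is equivalent to $h^{k+1}(\Oo^{p+1}_X)=0$.\\
b) If the product with $c_1(\mo_X(Y))$ maps $H^q(\Oo^p_X)$ onto
$H^{q+1}(\Oo^{p+1}_X)$ for all $q\ge k$, then
\begin{align*}
h^{p,q}(\tY)&=h^{q+1}(\Oo^{p+1}_X)+\dim\HH^{q-1}(\cC_k)\quad\mbox{for }q\ge k+2,\\
h^{p,k+1}(\tY)&=h^{k+2}(\Oo^{p+1}_X)+
\dim\coker\bigl(H^0(K_X((k+1)Y))\to\HH^k(\cC_k)\bigr).
\end{align*}
\end{thm}
\begin{proof}
{\sl a)} Replacing $\cP^0_k$ by $\Oo^{p+1}_X(Y)$ we get a complex $\cP'$
and an exact sequence
$$
0\lra\Oo^{p+1}_X\lra\cP'\lra\cP_k\lra0 .
$$
By \eqref{eq-B} the terms of $\cP'$ have no higher cohomology. Hence
$\HH^q(\cP')=0$ for $q>k$, and $\HH^k(\cP')$ is a quotient of
$H^0(K_X((k+1)Y))$. So the connecting map
$\partial:\HH^q(\cP_k)\to H^{q+1}(\Oo^{p+1}_X)$ is bijective for $q>k$.
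The only vanishing in \eqref{eq-V} not implied by \eqref{eq-B} is that of
$h^k(\cP^0_k)$ if $k\ge1$, and that of $h^1(K_X)$ if $k=0$. In both cases
this number is $h^{k+1}(\Oo^{p+1}_X)$.

\noindent
{\sl b)} Consider the composition
$u:\Oo^p_X\to R\pi_*\Omega^p_{\tY}\to\cP_k$. As $\cP_k$ has no terms in
negative degrees, $u$ is given by a map of sheaves
$\Oo^p_X\to\cH^0(\cP_k)\subset\cP^0_k$. This map equals $\theta\wedge$ on
$Y\setminus\Sigma$, hence on all of the reduced scheme $Y$. Local
equations $f_a$ of $Y$ give local lifts $(df_a/f_a)\wedge$ of $u$ to
$\cP'$, and two such lifts differ by $d\log(f_a/f_b)\wedge$. Thus, up to
sign, $\partial\circ u$ is the product with $c_1(\mo_X(Y))$.

For $q\ge k$ the assumption now shows that $\HH^q(\cP_k)$ is spanned by
the images of $H^q(\Oo^p_X)$ and $\HH^q(\cP')$. The first image is killed
by $\beta^q$, since $u$ factors through $\tau_k$. Therefore $\beta^q=0$
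for $q>k$, and the image of $\beta^k$ is that of $H^0(K_X((k+1)Y))$. We
conclude by \eqref{eq-les}.
\end{proof}

For $X=\PP^{n+1}$ the condition \eqref{eq-V} holds whenever $2k\ne n$,
and part b) applies whenever the characteristic does not divide
$\deg Y$. Over $\CC$, part b) applies to ample hypersurfaces in smooth
projective toric varieties. For isolated singularities the toric variety
need not even be simplicial (compare \cite[Cor.~3.3]{CR}).

\begin{cor}\label{toric}
Let $X$ be a complete complex toric variety of dimension $n+1$, let $Y$
be an ample hypersurface disjoint from $\sing(X)$, and let $\Sigma$ be
finite. For $n\ge p\ge q$ and $p+q>n$ we have
$$
h^{p,q}(\tY)=h^{q,p}(\tY)=h^{q+1}(\Oo^{p+1}_X)+\nu^{p,q}+
\begin{cases}\delta_{n-p}&\mbox{if }p+q=n+1,\\0&\mbox{otherwise.}\end{cases}
$$
\end{cor}
\begin{proof}
Bott vanishing for toric varieties gives \eqref{eq-B}, and Danilov's
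theorem gives $h^i(\Oo^j_X)=0$ for $i<j$ (see \cite[\S3.3]{Od}). If
$q=k+1\le p$, then \eqref{eq-V} holds by Thm~\ref{bott}.a. Now use
Thms~\ref{isolated} and \ref{bott}.a, and Hodge symmetry.
\end{proof}

Only the defects $\delta_k$ with $2k<n$ occur in Cor.~\ref{toric}. At an
A-D-E point we have $\sum w_j>n/2$, so $\II_k$ is trivial for
$2k\le n-2$ by Lemma~\ref{wh}. Hence for A-D-E singularities there is no
defect if $n$ is even, and the single defect $\delta_{(n-1)/2}$ if $n$ is
odd.

\begin{exmp}\label{ex-CR}
We derive \cite[Thm~3.2]{CR} from Thm~\ref{isolated} with $n=3$, $k=1$.
Let $Y$ be a complex threefold with A-D-E singularities, and let
$\pi:\tX\to X$ be the sequence of blow-ups of $\mu_Y$ points that gives
its big resolution. Let $\II_Y$ and $\delta_Y$ be the ideal and the
defect of \cite[Def.~2.1]{CR}, and let $\ell$ be the colength of $\II_Y$.
The computations for one blow-up in the proof of \cite[Lemma~3.1]{CR}
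give, by induction:
\begin{itemize}
\item $R\pi_*\Oo^3_{\tX}(\tY)=\Oo^3_X(Y)$ and $R\pi_*K_{\tX}(\tY)=K_X(Y)$;
\item $\pi_*\Oo^3_{\tX}=\Oo^3_X$, and the only higher direct image of
$\Oo^3_{\tX}$ is $R^3$, of length $\mu_Y$;
\item $\pi_*K_{\tX}(2\tY)=K_X(2Y)\otimes\II_Y$, and the only higher direct
image of $K_{\tX}(2\tY)$ is $R^1$, of length $\mu_Y-\ell$.
\end{itemize}
Pushing forward the sequence
$0\to\Omega^2_{\tY}\to\Omega^3_{\tX}(\tY)|_{\tY}\to K_{\tX}(2\tY)|_{\tY}\to0$
we obtain $\nu^{2,2}=2\mu_Y-\ell$, $\nu^{2,3}=0$ and the exact sequence
$$
0\lra\pi_*\Omega^2_{\tY}\lra\cP^0_1\lra\II_Y\cdot\cP^1_1\lra
R^1\pi_*\Omega^2_{\tY}\lra0 .
$$
By \eqref{eq-adj} we have $\II_1=\II_Y$, so
$\nu^{2,2}+\delta_1=\mu_Y+\delta_Y$. Moreover, the only cohomology sheaf
of $\cC_1$ is $\cH^1$, of length $2\mu_Y$.

The assumption \eqref{eq-CR} implies \eqref{eq-V}. In particular
$h^1(\cP^0_1)=0$, whence
$\eta^{2,0}-\eta^{2,1}=h^0(\cP^0_1)-h^0(\cP^1_1)$. Thm~\ref{isolated},
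Serre duality and \eqref{eq-chi} now give
\begin{align*}
h^{1,1}(\tY)-h^{1,0}(\tY)&=(\chi-h^0)(\cP^0_1)-(\chi-h^0)(\cP^1_1)+\mu_Y+\delta_Y,\\
h^{1,2}(\tY)-h^{2,0}(\tY)&=h^0(\cP^1_1)-h^0(\cP^0_1)-\mu_Y+\delta_Y .
\end{align*}
These are the formulae of \cite{CR}. The two further vanishings assumed
there serve to evaluate $h^{1,0}(\tY)$ and $h^{2,0}(\tY)$.

The condition \eqref{eq-V} cannot simply be omitted. Let $Y$ be a
one-nodal hyperplane section of a smooth cubic fourfold $X$. Then
$\eta^{2,2}=h^3(\Omega^3_X)=1$ by the Akizuki-Nakano vanishing,
$\nu^{2,2}=1$, and $\delta_1=1$ because $K_X(2Y)=\mo_X(-1)$. But
Cor.~\ref{toric}, applied to $Y\subset\PP^4$, gives $h^{2,2}(\tY)=2$.
\end{exmp}

\section{Main result}\label{sect-main}

Thm~\ref{bott} rests on vanishing assumptions, and for non-isolated
singularities its conditions are not given by an ideal. In this section
we work over $\CC$ and give formulae that need no vanishing assumption.
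For hypersurfaces in projective space they involve only ideals.

Let $X=\PP(a_0,\dots,a_N)$ be a well-formed weighted projective space,
and let $Y\subset X$ be a closed subvariety of pure dimension $n$ and of
{\sl any codimension}, disjoint from $\sing(X)$. Every projective variety
occurs in this way, with $X=\PP^N$. The sheaf $\mo(1)$ is invertible on
$\reg(X)$ and ample on $Y$. The tangent bundle $T$ of $\reg(X)$ fits into
the Euler sequence
\begin{equation}\label{eq-euler}
0\lra\mo\stackrel{e}{\lra}\cE\lra T\lra0,\qquad
\cE:=\mo(a_0)\oplus\dots\oplus\mo(a_N).
\end{equation}

Let $(\cM,F)$ be the filtered right $\mathcal D$-module on $\reg(X)$
underlying the intersection complex $\IC_Y$, a pure Hodge module of
weight $n$. The first non-zero step of its filtration is
$F_{-n}\cM=\pi_*K_{\tY}$. We put
$$
\cA_k:=F_{k-n}\cM,\qquad\cG_k:=\cA_k/\cA_{k-1},
$$
and call $\cA_k$ the {\sl $k$-th adjoint sheaf} of $Y$. The $\cG_k$ are
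coherent $\mo_Y$-modules. On $\reg(Y)$ we have
$\cG_k=K_Y\otimes S^k\mathcal N$, where $\mathcal N$ is the normal
bundle. The de Rham complex of $\cM$ is filtered by the subcomplexes
$$
\cS_k:=\bigl[\cA_0\otimes\Lambda^kT\lra\cdots\lra\cA_{k-1}\otimes T\lra\cA_k\bigr],
$$
placed in degrees $-k,\dots,0$. The quotient $\cK_k:=\cS_k/\cS_{k-1}$ is
the Koszul complex of the $\mo$-linear action
$\cG_{j-1}\otimes T\to\cG_j$.

Let $\IH^{p,q}$ be the Hodge components of the intersection cohomology of
$Y$, and let $\Ih^{p,q}$ be their dimensions. We use the following
theorems of Saito (see \cite[Thm~5.3.1]{Sa1} and
\cite[Thm~2.14, Prop.~2.33, \S4.5]{Sa2}).
\begin{itemize}
\item[(S1)] The maps $\HH^i(\cS_{k-1})\to\HH^i(\cS_k)$ are injective, and
$\HH^i(\cK_k)=\IH^{n-k,k+i}$.
\item[(S2)] If $L$ is the product with $c_1(\mo(1))$, then
$L^i:\IH^{p,q}\to\IH^{p+i,q+i}$ is bijective for $p+q=n-i$, $i\ge0$.
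\item[(S3)] $\HH^i(\cK_k(m))=0$ for $i>0$ and $m>0$.
\item[(S4)] $\pi_*\QQ_{\tY}[n]\cong\IC_Y\oplus\bigoplus_jB^j[-j]$, where
$B^j$ is a polarizable Hodge module of weight $n+j$ supported on
$\Sigma$.
\end{itemize}

\begin{defn}\label{def-main}
For $i\ge1$ and $k\ge0$ the {\sl defects} of $Y$ are
$$
\delta^i_k:=h^i(\cA_k)\quad\mbox{if }i\ne n,\qquad
\delta^n_k:=h^n(\cA_k)-1 .
$$
We set $\delta^i_k:=0$ for $k<0$, and
$$
\Delta^i_k:=\sum_{r=0}^k\bigl(\delta^{i+2r}_{k-r}-\delta^{i+2r}_{k-r-1}\bigr),
\qquad
\chi_k:=\sum_{j=0}^k(-1)^j\chi(\cG_{k-j}\otimes\Lambda^jT).
$$
Let $E:=\pi^{-1}(\Sigma)$, and for $j\ge0$ let
$R^j:={}^p\cH^{n+j}((\pi|_E)_*\QQ_E)$ be the perverse direct image, a
mixed Hodge module on $\Sigma$. We put
$$
\mu^{p,q}:=\sum_{j\ge0}h^{p,q}\bigl(H^*(\Sigma,R^j)\bigr)+
\sum_{j>0}h^{p+j,q+j}\bigl(H^*(\Sigma,R^j)\bigr).
$$
\end{defn}

For given $n$, the numbers $\mu^{p,q}$ depend only on the map
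$E\to\Sigma$. If $\Sigma$ is finite, then
$\mu^{p,q}=h^{p,q}(H^{p+q}(E))$ for $p+q\ge n$. If $\pi$ is finite, they
all vanish.

The next lemma is the key step. The induction in part a) is the usual
way to prove vanishing for the Hodge filtration on projective space
(compare \cite[Prop.~2.2]{DS}, \cite{MP}, \cite{Ol}). Parts b) and c)
compute the cohomology in the first twist where this vanishing fails. For
smooth $Y$, the link between primitive cohomology and the cohomology of
infinitesimal neighbourhoods goes back to Ogus \cite{Og}.

\begin{lem}\label{key}
For all $i\ge1$ and $k\ge0$ we have:\\
a) $h^i(\cG_k(m))=h^i(\cA_k(m))=0$ for $m\ge1$,\\
b) $h^i(\cG_k)=\Ih^{n-k,k+i}-\Ih^{n-k+1,k+i+1}$,\\
c) $h^i(\cG_k)=h^i(\cA_k)-h^i(\cA_{k-1})$.
\end{lem}
\begin{proof}
Let $\cE$ act on $\bigoplus_j\cG_j$ through $T$, and form the Koszul
complex
$$
\hat\cK_k:=\bigl[\cG_0\otimes\Lambda^k\cE\lra\cdots\lra
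\cG_{k-1}\otimes\cE\lra\cG_k\bigr]
$$
in degrees $-k,\dots,0$. The section $e$ acts by zero. Hence the sequences
$0\to\Lambda^{j-1}T\to\Lambda^j\cE\to\Lambda^jT\to0$, whose first arrow
is $e\wedge$, give an exact sequence of complexes
\begin{equation}\label{eq-cone}
0\lra\cK_{k-1}[1]\lra\hat\cK_k\lra\cK_k\lra0 .
\end{equation}

\noindent
{\sl a)} We use induction on $k$. Let $m\ge0$. For $j\ge1$ the term of
$\hat\cK_k(m)$ in degree $-j$ is a direct sum of sheaves $\cG_{k-j}(m')$
with $m'\ge1$. By the inductive hypothesis it has no higher cohomology.
So the quotient of $\hat\cK_k(m)$ by its subcomplex $\cG_k(m)$ has no
hypercohomology in degrees $\ge0$, and
\begin{equation}\label{eq-top}
H^i(\cG_k(m))\cong\HH^i(\hat\cK_k(m))\quad\mbox{for }i\ge1,\ m\ge0 .
\end{equation}
For $m\ge1$ the right-hand side vanishes by \eqref{eq-cone} and (S3). The
claim for $\cA_k$ follows, as it is an iterated extension of
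$\cG_0,\dots,\cG_k$.

\noindent
{\sl b)} We claim that the connecting map
$\HH^i(\cK_k)\to\HH^{i+2}(\cK_{k-1})$ of \eqref{eq-cone} is, for every
integer $i$, a non-zero multiple of $L$.

Trivialize $\mo(1)$ on an open cover, with transition functions $g_{ab}$.
The sequence \eqref{eq-euler} is the Atiyah sequence of $\mo(1)$, so the
trivializations give local splittings $s_a:T\to\cE$ with
$s_a-s_b=\pm\,d\log g_{ab}\otimes e$. Their exterior powers are local
splittings of \eqref{eq-cone} by maps of complexes, and
$$
\Lambda^js_a-\Lambda^js_b=\pm\,e\wedge\iota(d\log g_{ab}),
$$
where $\iota$ denotes contraction. So, up to sign, the connecting map is
the contraction with the \v Cech cocycle $(d\log g_{ab})$.

On the other hand, contraction makes the de Rham complex of $\cM$ a
differential graded module over the holomorphic de Rham complex
$\Omega^\bullet\simeq\CC$. This module structure computes the cup
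product, and $1$-forms map $\cS_k$ to $\cS_{k-1}[1]$. The cocycle
$(d\log g_{ab})$ of closed forms represents a non-zero multiple of
$c_1(\mo(1))$. Passing to the graded pieces we obtain the claim.

By (S1) and (S2), the map $L:\HH^i(\cK_k)\to\HH^{i+2}(\cK_{k-1})$ is onto
for all $i\ge0$. Hence for $i\ge1$ the cohomology sequence of
\eqref{eq-cone}, together with \eqref{eq-top} for $m=0$, gives the exact
sequence
\begin{equation}\label{eq-prim}
0\lra H^i(\cG_k)\lra\HH^i(\cK_k)\stackrel{L}{\lra}\HH^{i+2}(\cK_{k-1})\lra0 .
\end{equation}
Its first arrow is induced by the inclusion $\cG_k\subset\cK_k$. Now b)
follows from (S1).

\noindent
{\sl c)} The inclusions $\cA_k\subset\cS_k$ give a commutative diagram
with exact rows
$$
\begin{array}{ccccc}
H^i(\cA_{k-1})&\lra&H^i(\cA_k)&\lra&H^i(\cG_k)\\
\downarrow&&\downarrow&&\downarrow\\
\HH^i(\cS_{k-1})&\lra&\HH^i(\cS_k)&\lra&\HH^i(\cK_k).
\end{array}
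$$
The lower left arrow is injective by (S1), and the right vertical arrow
is injective by \eqref{eq-prim}. So if the left vertical arrow is
injective, then so are the middle vertical arrow and the upper left
arrow. Starting from $\cA_{-1}=0$, we see by induction that
$H^i(\cA_{k-1})\to H^i(\cA_k)$ is injective for all $k$ and all $i\ge1$.
Thus all connecting maps of $0\to\cA_{k-1}\to\cA_k\to\cG_k\to0$ vanish.
\end{proof}

We put $\varepsilon^{p,q}:=1$ if $p=q$, and $\varepsilon^{p,q}:=0$
otherwise.

\begin{thm}\label{main}
Let $Y$ be a reduced complex projective variety of pure dimension $n$,
embedded in a projective space or in the smooth locus of a well-formed
weighted projective space. Let $\pi:\tY\to Y$ be any resolution. Then for
$0\le k\le n$ and $i\ge1$
\begin{align*}
h^{n-k,k+i}(\tY)&=\varepsilon^{n-k,k+i}+\mu^{n-k,k+i}+\Delta^i_k,\\
h^{n-k,k}(\tY)&=\varepsilon^{n-k,k}+\mu^{n-k,k}+\chi_k-(-1)^n
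-\sum_{i\ge1}(-1)^i\bigl(\Delta^i_k+\Delta^i_{k-i}\bigr).
\end{align*}
The same formulae without the terms $\mu^{p,q}$ give the numbers
$\Ih^{p,q}$.
\end{thm}
\begin{proof}
Add the equalities of Lemma~\ref{key}.b for the pairs $(i+2r,k-r)$, where
$r=0,\dots,k$. Since $\Ih^{n+1,q}=0$, we get
$$
\Ih^{n-k,k+i}=\sum_{r=0}^kh^{i+2r}(\cG_{k-r}).
$$
By Lemma~\ref{key}.c we have $h^a(\cG_b)=\delta^a_b-\delta^a_{b-1}$ for
$a\ge1$ and $(a,b)\ne(n,0)$, whereas $h^n(\cG_0)=\delta^n_0+1$. The latter
term occurs in the sum iff $i+2k=n$. Hence
\begin{equation}\label{eq-upper}
\Ih^{n-k,k+i}=\varepsilon^{n-k,k+i}+\Delta^i_k .
\end{equation}
For $1\le i\le k$, (S2) and \eqref{eq-upper} give
$$
\Ih^{n-k,k-i}=\Ih^{n-k+i,k}=\varepsilon^{n-k,k-i}+\Delta^i_{k-i}.
$$
We insert these values into the equality
$\chi_k=\chi(\cK_k)=\sum_{q\ge0}(-1)^{q-k}\,\Ih^{n-k,q}$, which follows
from (S1). As $\sum_{q\ge0}(-1)^{q-k}\varepsilon^{n-k,q}=(-1)^n$, we
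obtain the stated formula for $\Ih^{n-k,k}$.

It remains to show that $h^{p,q}(\tY)=\Ih^{p,q}+\mu^{p,q}$. Restrict the
decomposition (S4) to $\Sigma$. By proper base change its left-hand side
becomes $(\pi|_E)_*\QQ_E[n]$. Since $\Sigma$ is nowhere dense, the
restriction of $\IC_Y$ has perverse cohomology only in negative degrees.
Hence $B^j\cong R^j$ for $j\ge0$. Let $j>0$. Verdier duality for the
proper map $\pi$ gives $\mathbb DB^j\cong B^{-j}(n)$, and a polarization
gives $\mathbb DB^j\cong B^j(n+j)$. Thus $B^{-j}\cong R^j(j)$. Taking
cohomology in (S4) and counting classes of type $(p,q)$ completes the
proof.
\end{proof}

We now let $Y$ be a hypersurface of degree $d$, so that $N=n+1$. The
$\mathcal D$-module $K_X(*Y)$ on $\reg(X)$ underlies a mixed Hodge module
whose lowest weight pieces are $W_{n+1}=K_X$ and
$W_{n+2}/W_{n+1}=\IC_Y(-1)$ (dualize \cite[(4.5.9)]{Sa2}). The ideals
$\JJ_k=I^{W_1}_k(Y)$ are defined in \cite{Ol} by
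$$
F_{k-n-1}W_{n+2}K_X(*Y)=K_X((k+1)Y)\otimes\JJ_k .
$$
That paper also describes them through a log resolution and through the
$V$-filtration. The scheme $Z_k:=V(\JJ_k)$ is supported on $\sing(Y)$, so
we may regard $\JJ_k$ as an ideal on all of $X$. For $k\ge0$ we have the
exact sequence
\begin{equation}\label{eq-J}
0\lra K_X\lra K_X((k+1)Y)\otimes\JJ_k\lra\cA_k\lra0 .
\end{equation}
We put $c_{k,j}:=\chi\bigl(\Omega^{n+1-j}_X((k+1)Y)|_{Z_k}\bigr)$,
$c_{-1,j}:=0$ and
$$
\lambda_k:=\sum_{j=0}^k(-1)^j(c_{k-j,j}-c_{k-j-1,j}).
$$

\begin{cor}\label{hyp}
Let $Y$ be a reduced hypersurface of degree $d$ in a well-formed weighted
projective space $X$ of dimension $n+1$, disjoint from $\sing(X)$. Let
$Y'$ be a general hypersurface of degree $d$. Then
$$
\delta^i_k=h^i\bigl(K_X((k+1)Y)\otimes\JJ_k\bigr)\quad\mbox{for }i\ge1,\ k\ge0,
$$
and the formulae \eqref{eq-intro} hold for every resolution of $Y$.
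\end{cor}
\begin{proof}
We have $h^i(K_X)=0$ for $i\le n$ and $h^{n+1}(K_X)=1$. Since
$\dim Z_k<n$, we also have
$h^{n+1}(K_X((k+1)Y)\otimes\JJ_k)=h^{n+1}(K_X((k+1)Y))=0$. The first
claim now follows from \eqref{eq-J}.

The divisor $Y$ is ample and Cartier on the toric variety $X$. So $|Y|$
has no base points, and $\sing(X)$, being disjoint from $Y$, is finite.
Hence $Y'$ is smooth and disjoint from $\sing(X)$. Its ideals $\JJ_k$ are
trivial, so its defects vanish. By \eqref{eq-J},
$$
\chi(\cA_k\otimes\Lambda^jT)=\chi\bigl(\Oo^{n+1-j}_X((k+1)Y)\bigr)
-\chi\bigl(\Oo^{n+1-j}_X\bigr)-c_{k,j},
$$
and the first two terms on the right depend only on $d$. Thus
$\chi_k(Y)=\chi_k(Y')-\lambda_k$. Subtracting the formulae of
Thm~\ref{main} for $Y'$ from those for $Y$ we get \eqref{eq-intro}.
\end{proof}

\noindent
Remarks: 1. If the hypersurface $Y$ has isolated singularities, then
$\delta^i_k=0$ for $i\ge2$, and $\delta^1_k$ is the number of dependent
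conditions that $Z_k$ imposes on $|K_X+(k+1)Y|$.\\
2. For $X=\PP^{n+1}$ and arbitrary singularities, all defects are still
given by linear systems. Let $s:=(k+1)d-n-1$, and let $H$ be a general
hyperplane. The restriction theorem of \cite{Ol} gives the exact sequence
$$
0\lra\JJ_k(s-1)\lra\JJ_k(s)\lra\JJ'_k(s)\lra0,
$$
where $\JJ'_k\subset\mo_H$ is the corresponding ideal of $Y\cap H$. The
middle term has no higher cohomology, by Lemma~\ref{key}.a and
\eqref{eq-J}. Hence
$\delta^1_k=h^0(\JJ'_k(s))-h^0(\JJ_k(s))+h^0(\JJ_k(s-1))$, and
$\delta^{i+1}_k(Y)=\delta^i_k(Y\cap H)$ for $1\le i<n$.\\
3. A cyclic cover $y^m=b(x_0,\dots,x_n)$ of $\PP^n$, where $\deg b=ma$,
lies in the smooth locus of $\PP(1,\dots,1,a)$. So Cor.~\ref{hyp} extends
the formula of Clemens to such covers of any dimension, with any branch
divisor.\\
4. By generic projection, every smooth projective variety of dimension
$n$ is the normalization of a hypersurface in $\PP^{n+1}$. Its Hodge
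numbers are then given by \eqref{eq-intro} with all $\mu^{p,q}=0$.

\begin{exmp}
Let $Y\subset\PP^{n+1}$, $n\ge3$, be given by the determinant of a general
$d\times d$ matrix of linear forms, $d\ge2$. Locally $Y$ is the product of
a generic determinantal hypersurface and a smooth germ. Its singularities
are rational, so $\JJ_0=\mo$ and all $\delta^i_0$ vanish.

The singular locus has dimension $n-3$. Its reduced ideal is generated by
the submaximal minors, and locally also by $f$ and its partial
derivatives. It is contained in $\JJ_1$, because
$\cA_0+\cA_0\cdot T\subset\cA_1$. At a general singular point $Y$ is given
by $x_0x_1=x_2x_3$, with minimal exponent $2$, so $\JJ_1$ is non-trivial
there (see \cite{Ol}). Hence $\JJ_1$ is the ideal of submaximal minors,
and by \cite{GN} it has the resolution
$$
0\to\mo(-2d)\to\mo(-d-1)^{d^2}\to\mo(-d)^{2d^2-2}\to\mo(1-d)^{d^2}\to\JJ_1\to0 .
$$
After the twist by $2d-n-2$, the only free term with higher cohomology is
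$\mo(-n-2)$. So $\delta^{n-2}_1=1$, and the other $\delta^i_1$ vanish.
Cor.~\ref{hyp} gives $h^{1,1}(\tY)=2+\mu^{n-1,n-1}$ for every resolution.
This agrees with the Lefschetz theorem for the small resolution of $Y$,
which is a complete intersection in $\PP^{n+1}\times\PP^{d-1}$. For $n>3$
the extra class is detected by a higher defect, and not by $\delta^1_1$.
\end{exmp}

\end{document}
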